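\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\C{{\mathbb C}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}
\title{Elementary proofs of two normality theorems for holomorphic mappings into projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tran Van Tan extended two theorems on meromorphic functions to holomorphic mappings into $P^n(\C)$: the Grahl--Nevo form of Montel's criterion, and Lappan's five-point theorem. His proofs depend on Green's theorem on $2n+1$ hyperplanes and on Nochka's second main theorem. We give short, self-contained proofs of both extensions, using no Nevanlinna theory. For the second one, the argument also lowers the number of hyperplanes from $n(2n+1)+2$ to $(n+1)^2+1$.
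\end{abstract}

\section{Introduction}
By Montel's criterion, meromorphic functions omitting three fixed values form a normal family. Grahl and Nevo \cite{GN} showed that the values may be replaced by functions which change with the member of the family.

\medskip
\noindent{\bf Theorem A.} {\it Let $\epsilon>0$. A family of meromorphic functions on a plane domain is normal if each member omits three meromorphic functions whose mutual spherical distances are everywhere at least $\epsilon$.}
\medskip

For a single function in the unit disc $\triangle$, Lappan \cite{L} found that normality can be tested on the preimage of five points.

\medskip
\noindent{\bf Theorem B.} {\it Let $f$ be meromorphic in $\triangle$. If $(1-|z|^2)f^{\#}(z)$ is bounded on the preimage of a set of five points, then it is bounded on $\triangle$.}
\medskip

The two main results of Tan \cite{T} extend Theorems A and B to mappings into $P^n(\C)$. His proof of the first uses an induction with repeated rescalings, a determinant inequality and characteristic functions to control the moving hyperplanes, and then quotes Green's theorem \cite{G}. His proof of the second rests on Nochka's second main theorem \cite{N} and the lemma on the logarithmic derivative. Later work on hypersurfaces has similar foundations: Son and Tan \cite{ST} use Nochka weights and Nevanlinna theory, while Datt, Gogoi and Lalwani \cite{DGL} quote a Picard-type theorem of Eremenko.

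We use none of these tools. The prerequisites here are the theorems of Arzel\`a--Ascoli, Hurwitz and Liouville, and the elementary inequalities of Cauchy, Schwarz, Poisson and Borel--Carath\'eodory.

In Section 3 we prove the extension of Theorem A. To control the moving hyperplanes, we decompose a constant vector along $n+1$ moving lines and note that its components are bounded holomorphic functions. We also prove the case of Green's theorem that is needed. Reducing that theorem to exponentials of polynomials by rescaling is a known idea; see Berteloot and Duval \cite{BD}, and the preliminaries of \cite{E}.

In Section 4 we prove the extension of Theorem B, with fewer hyperplanes when $n\geq2$. Rescaling produces a curve with bounded derivative. We bound its Wronskian pointwise by a power of the distance to each hyperplane, multiply these bounds, and apply Liouville's theorem. The model in dimension one is Bergweiler's proof \cite{Be}, by rescaling and a Schwarz lemma, of Nevanlinna's theorem on totally ramified values. Dividing a Wronskian by a product of linear forms is Cartan's device \cite{C}, and the extra vanishing of the Wronskian at a critical point was already used in \cite{ST}. The estimate which lets us dispense with the second main theorem is Lemma \ref{local}.

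\section{Notations}
We write $\triangle_R=\{z\in\C:|z|<R\}$. On $\C^{n+1}$ we use the Euclidean norm and the bilinear form $\langle x,a\rangle=\sum a_ix_i$. Points of $P^n(\C)$ are regarded as lines in $\C^{n+1}$.

A holomorphic curve $g$ and a reduced representation $(g_0,\dots,g_n)$ of it are denoted by the same letter. Its Fubini--Study derivative is $g^{\#}=\Vert g\wedge g'\Vert/\Vert g\Vert^2$, and $\Delta\log\Vert g\Vert=2(g^{\#})^2$. The corresponding path distance between two lines is their angle. A holomorphic mapping $f:\triangle\to P^n(\C)$ is normal if its compositions with the automorphisms of $\triangle$ form a normal family, or equivalently if $(1-|z|^2)f^{\#}(z)$ is bounded.

For lines $L_0,\dots,L_n$, let $d_{FS}(L_0,\dots,L_n)$ be the least sine of the angle between one of them and the span of the others. (Using the angle in place of its sine would not change Theorem \ref{Montel}.) Thus $d_{FS}(L_0,\dots,L_n)\geq\delta$ means that
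\begin{equation}\label{sep}
\Vert v_0+\cdots+v_n\Vert\geq\delta\max_i\Vert v_i\Vert\quad\text{for all } v_0\in L_0,\dots,v_n\in L_n.
\end{equation}
For holomorphic mappings $f,H$ of a domain into $P^n(\C)$, we denote by $f^{-1}(H)$ the zero set of $\langle f,H\rangle$, computed with local reduced representations.

Fixed hyperplanes are written $H_j=\{\langle x,a_j\rangle=0\}$ with $\Vert a_j\Vert=1$. They are in general position if any $n+1$ of the $a_j$ are linearly independent. For finitely many such hyperplanes, compactness of the unit sphere gives $c>0$ such that
\begin{equation}\label{gp}
\#\{j:|\langle x,a_j\rangle|<c\Vert x\Vert\}\leq n\quad\text{for every }x\in\C^{n+1}.
\end{equation}

Finally, $\mu(r,v)$ is the mean of $v$ on the circle $|z|=r$. Let $v$ be subharmonic near $\overline{\triangle}_{2r}$ and let $|z|\leq r$. The Poisson kernel of $\triangle_{2r}$ at $z$ lies between $1/3$ and $3$, so
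\begin{equation}\label{Poisson}
v(z)\leq3\mu(2r,v)\ \text{ if }v\geq0,\qquad v(z)\leq\tfrac13\mu(2r,v)\ \text{ if }v\leq0.
\end{equation}

\section{The Grahl--Nevo theorem in higher dimension}
The following is Theorem 3.1 of \cite{T}.

\begin{theorem}\label{Montel}
Let $D\subset\C^m$ be a domain and $\mathcal F$ a family of holomorphic mappings $D\to P^n(\C)$. Suppose that each $f\in\mathcal F$ comes with holomorphic mappings $H_{jf}:D\to P^n(\C)$, $1\leq j\leq2n+1$, such that $f^{-1}(H_{jf})=\varnothing$. Suppose also that every compact $K\subset D$ admits $\delta_K>0$ with
$$d_{FS}(H_{j_0f}(z),\dots,H_{j_nf}(z))\geq\delta_K$$
whenever $z\in K$, $f\in\mathcal F$ and $j_0<\cdots<j_n$. Then $\mathcal F$ is normal.
\end{theorem}

We begin with the rescaling lemma of Lohwater--Pommerenke \cite{LP}, Zalcman \cite{Z} and Brody \cite{Br}, and recall its usual proof.

\begin{lemma}\label{rescale}
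Let $\varphi_k$ be holomorphic mappings of neighbourhoods of $\overline\triangle$ into $P^n(\C)$, with $\varphi_k^{\#}(0)\to\infty$. Along a subsequence, there are $w_k\in\triangle$ and $\rho_k\to0^+$ such that $R_k:=(1-|w_k|)/\rho_k\to\infty$ and the mappings
$$g_k(\zeta):=\varphi_k(w_k+\rho_k\zeta),\qquad\zeta\in\triangle_{R_k},$$
converge locally uniformly to a holomorphic $g:\C\to P^n(\C)$ with $g^{\#}\leq g^{\#}(0)=1$.
\end{lemma}

\begin{proof}
Let $w_k$ maximize $(1-|w|)\varphi_k^{\#}(w)$ on $\overline\triangle$, and put $\rho_k=1/\varphi_k^{\#}(w_k)$. The maximum is $R_k$, so $R_k\geq\varphi_k^{\#}(0)\to\infty$ and $\rho_k\leq1/R_k\to0$. We have $g_k^{\#}(0)=1$ and, by maximality, $g_k^{\#}(\zeta)\leq R_k/(R_k-|\zeta|)$. Now apply the Arzel\`a--Ascoli theorem.
\end{proof}

Next comes Green's theorem for curves with bounded derivative.

\begin{lemma}\label{Green}
Let $g:\C\to P^n(\C)$ be holomorphic with $g^{\#}\leq1$. If each of $2n+1$ hyperplanes in general position either contains $g(\C)$ or is disjoint from it, then $g$ is constant.
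\end{lemma}

\begin{proof}
Put $h_j=\langle g,a_j\rangle$ and $J=\{j:h_j\not\equiv0\}$. For $j\in J$ write $h_j=e^{P_j}$ with $P_j$ entire. After renumbering and dividing the representation by $h_1$, we may assume that $1\in J$ and $P_1=0$. Then $u=\log\Vert g\Vert$ is nonnegative and $0\leq\Delta u\leq2$. Hence $\mu(r,u)\leq u(0)+r^2/2$, and (\ref{Poisson}) gives
$$\re P_j(z)\leq u(z)\leq3u(0)+6|z|^2.$$
By the Borel--Carath\'eodory inequality, the $P_j$ are polynomials.

Suppose that $g$ is nonconstant. Then their largest degree $d$ is positive. Let $b_j$ be the coefficient of $z^d$ in $P_j$. As $b_1=0$ and some $b_j\ne0$, after rotating $z$ we may assume that the numbers $\re b_j$ $(j\in J)$ are not all equal. When $z\to\infty$ on the positive axis, $|h_j|/\Vert g\Vert\to0$ unless $j\in J$ and $\re b_j$ is maximal. So, by (\ref{gp}), at least $n+1$ indices attain the maximum. The ray $\arg z=\pi/d$ shows in the same way that at least $n+1$ indices attain the minimum. This requires $2n+2$ indices, a contradiction.
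\end{proof}

The last lemma says that uniformly independent lines on a large disc are almost constant near its centre.

\begin{lemma}\label{lines}
Let $L_0,\dots,L_n:\triangle_R\to P^n(\C)$ be holomorphic, and suppose that $d_{FS}(L_0,\dots,L_n)\geq\delta>0$ on $\triangle_R$. For each unit vector $a\in L_0(0)$ there is a holomorphic $A:\triangle_R\to\C^{n+1}$ with
$$A(\zeta)\in L_0(\zeta),\qquad\Vert A(\zeta)-a\Vert\leq(1+1/\delta)\,|\zeta|/R.$$
\end{lemma}

\begin{proof}
Let $A(\zeta)$ be the first component of $a$ in $\C^{n+1}=L_0(\zeta)\oplus\cdots\oplus L_n(\zeta)$. It is holomorphic by Cramer's rule, $A(0)=a$, and $\Vert A\Vert\leq1/\delta$ by (\ref{sep}). Apply Schwarz's lemma to $A-a$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{Montel}.}
Suppose that $\mathcal F$ is not normal. By Arzel\`a--Ascoli there are $f_k\in\mathcal F$, points $z_k\to z_0\in D$ and unit vectors $u_k\in\C^m$ such that the Fubini--Study length of $df_k(z_k)u_k$ tends to infinity. Choose a closed ball $K\subset D$ with centre $z_0$ and radius $2r>0$, and apply Lemma \ref{rescale} to $\varphi_k(w)=f_k(z_k+rwu_k)$ for large $k$. We obtain affine maps $\psi_k:\triangle_{R_k}\to K$, with $R_k\to\infty$, such that $g_k=f_k\circ\psi_k$ tends to a nonconstant curve $g$ with $g^{\#}\leq1$.

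Put $L_{jk}=H_{jf_k}\circ\psi_k$ and choose unit vectors $a_{jk}\in L_{jk}(0)$. Along a subsequence, $a_{jk}\to a_j$ for all $j$. Inequality (\ref{sep}), with $\delta=\delta_K$, passes to the limit, so the $a_j$ define $2n+1$ hyperplanes in general position.

Lemma \ref{lines} gives holomorphic vectors $A_{jk}(\zeta)\in L_{jk}(\zeta)$ which tend to $a_j$ locally uniformly on $\C$. Near any point of $\C$, take reduced representations of $g_k$ converging to one of $g$. There, for large $k$, the vector $A_{jk}$ does not vanish, and so $\langle g_k,A_{jk}\rangle$ has no zeros. By Hurwitz's theorem the zero set of $\langle g,a_j\rangle$ is open, hence empty or all of $\C$. This contradicts Lemma \ref{Green}.\hfill$\square$

\section{Lappan's theorem in higher dimension}
Theorems 4.1 and 4.2 of \cite{T} are the two statements below under the assumption $q\geq n(2n+1)+2$. That number exceeds $(n+1)^2+1$ by $n^2-n\geq0$.

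\begin{theorem}\label{Lappan}
Let $H_1,\dots,H_q\subset P^n(\C)$ be hyperplanes in general position, where $q\geq(n+1)^2+1$. A holomorphic mapping $f:\triangle\to P^n(\C)$ is normal if $(1-|z|^2)f^{\#}(z)$ is bounded on $\bigcup_jf^{-1}(H_j)$.
\end{theorem}

\begin{theorem}\label{plane}
For the same hyperplanes and a holomorphic mapping $f:\C\to P^n(\C)$, if $f^{\#}$ is bounded on $\bigcup_jf^{-1}(H_j)$, then it is bounded on $\C$.
\end{theorem}

The analytic part of the proof is the following estimate of Schwarz type.

\begin{lemma}\label{local}
Let $p\geq1$ be an integer and $B>0$. Let $h\not\equiv0$ and $W$ be holomorphic near $\overline\triangle$, with
$$|h|\leq1\ \text{ on }\overline\triangle,\qquad|W|\leq B\max_{0\leq i\leq p}|h^{(i)}|\ \text{ on }\overline\triangle_{2/3}.$$
If $F=W^{p+1}/h^p$ has no poles in $\triangle$, then $|W(0)|^{p+1}\leq C|h(0)|^p$, where $C$ depends only on $p$ and $B$.
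\end{lemma}

\begin{proof}
If $h(0)=0$, then $W(0)=0$. So assume $h(0)\ne0$, and put $d=p(p+1)$. Let $r$ be the largest of the numbers $1/3,1/9,1/27,\dots$ for which $\max_{|z|\leq r}|h|\geq r^d$. Then $|h|\leq(3r)^d$ on $\overline\triangle_{3r}$, by maximality or, if $r=1/3$, by hypothesis. Cauchy's estimates on discs of radius $r$ give
$$|W|\leq C_1r^{d-p}=C_1r^{p^2}\quad\text{on }|z|=2r,\qquad C_1=3^dp!\,B.$$
The subharmonic function $v=\log(|h|/(3r)^d)$ is nonpositive on $\triangle_{3r}$ and is at least $-d\log3$ at some point of $\overline\triangle_r$. By (\ref{Poisson}), $\mu(2r,v)\geq-3d\log3$, that is,
$$\mu(2r,\log|h|)\geq d\log(r/9).$$
Since $\log|F|$ is subharmonic,
$$\log|F(0)|\leq\mu(2r,\log|F|)\leq(p+1)\log(C_1r^{p^2})-pd\log(r/9).$$
As $(p+1)p^2=pd$, the right side does not depend on $r$.
\end{proof}

\begin{lemma}\label{Picard}
Let $g:\C\to P^n(\C)$ be holomorphic with $g^{\#}\leq1$, and let $H_1,\dots,H_q$ be hyperplanes in general position, $q>(n+1)^2$. If $g^{\#}=0$ on $g^{-1}(H_j)$ whenever $g(\C)\not\subset H_j$, then $g$ is constant.
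\end{lemma}

\begin{proof}
Suppose that $g$ is nonconstant. Its coordinates $g_0,\dots,g_n$ span a vector space $V$ of dimension $p+1$, where $1\leq p\leq n$. Let $W\not\equiv0$ be the Wronskian of a basis of $V$; a change of basis multiplies it by a nonzero constant. Put $h_j=\langle g,a_j\rangle\in V$ and $J=\{j:h_j\not\equiv0\}$.

\smallskip
\noindent{\it Step 1. For $j\in J$, the function $W^{p+1}/h_j^p$ is entire.}

At a zero $z_0$ of $h_j$, the vector $g'(z_0)$ is a multiple of $g(z_0)$. Hence no element of $V$ has a simple zero there. Choose a basis of $V$ whose orders at $z_0$ are $0=\nu_0<\nu_1<\cdots<\nu_p$. Then $\nu_i\geq i+1$ for $i\geq1$, and $\ord_{z_0}h_j\leq\nu_p$. Expanding the determinant, we find
$$\ord_{z_0}W\geq\sum_{i=1}^p(\nu_i-i)\geq\nu_p-1\geq\frac p{p+1}\,\nu_p\geq\frac p{p+1}\ord_{z_0}h_j.$$

\noindent{\it Step 2. There is a constant $C$ such that, on all of $\C$,}
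\begin{equation}\label{key}
\left(\frac{|W|}{\Vert g\Vert^{p+1}}\right)^{p+1}\leq C\left(\frac{|h_j|}{\Vert g\Vert}\right)^p\qquad(j\in J).
\end{equation}

Fix $j\in J$, and complete $h_j$ to a basis of $V$ by $p$ of the coordinates of $g$. In proving (\ref{key}) for this $j$ we may compute $W$ in this basis. Given $z_0\in\C$, put
$$\ell(z)=2\big\langle g(z),\overline{g(z_0)}\big\rangle/\Vert g(z_0)\Vert.$$
On the disc $|z-z_0|\leq1$ the angle between the lines $g(z)$ and $g(z_0)$ is at most $1$, because $g^{\#}\leq1$. So $|\ell|\geq2(\cos1)\Vert g\Vert\geq\Vert g\Vert$ there. After division by $\ell$, the basis functions are therefore bounded by $1$ on this disc, and their Wronskian is $W/\ell^{p+1}$. Expand it along the column of $h_j/\ell$ and bound the other entries by Cauchy's estimates. This gives
$$|W/\ell^{p+1}|\leq B\max_{0\leq i\leq p}|(h_j/\ell)^{(i)}|\quad\text{for }|z-z_0|\leq2/3,$$
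with $B$ depending only on $p$. By Step 1, Lemma \ref{local} applies to $h_j/\ell$ and $W/\ell^{p+1}$, with centre $z_0$. Since $\ell(z_0)=2\Vert g(z_0)\Vert$, it yields (\ref{key}) at $z_0$, with a constant independent of $z_0$.

\smallskip
\noindent{\it Step 3. Liouville's theorem.}

Let $s=q-\#J$. By (\ref{gp}), $s\leq n$, and at each point all but the $n-s$ smallest of the numbers $|h_j|/\Vert g\Vert$ $(j\in J)$ are at least $c$. Multiplying (\ref{key}) over these $n-s$ indices, we obtain
$$\left(\frac{|W|}{\Vert g\Vert^{p+1}}\right)^{(n-s)(p+1)}\leq C'\prod_{j\in J}\left(\frac{|h_j|}{\Vert g\Vert}\right)^p.$$
In other words, $|\Phi|\,\Vert g\Vert^N\leq C'$ outside a discrete set, where
$$\Phi=\frac{W^{(n-s)(p+1)}}{\prod_{j\in J}h_j^p}\not\equiv0,\qquad N=p(q-s)-(n-s)(p+1)^2.$$
The integer $N$ is positive, because $1\leq p\leq n$ gives
$$(n-s)\frac{(p+1)^2}p\leq(n-s)\frac{(n+1)^2}n\leq(n+1)^2-s<q-s.$$
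Each $\Phi g_i^N$ thus extends to a bounded entire function, and is constant. Hence $(g_0^N:\cdots:g_n^N)$ is constant, and so is $g$, a contradiction.
\end{proof}

\noindent{\bf Proof of Theorems \ref{Lappan} and \ref{plane}.}
Let $M$ be the bound in the hypothesis, and suppose that the conclusion fails. For Theorem \ref{Lappan}, choose $z_k$ with $(1-|z_k|^2)f^{\#}(z_k)\to\infty$ and put $t_k=(1-|z_k|)/2$; note that $t_k\leq1-|z|^2$ when $|z-z_k|\leq t_k$. For Theorem \ref{plane}, choose $z_k$ with $f^{\#}(z_k)\to\infty$ and put $t_k=1$. In both cases the mappings $\varphi_k(w)=f(z_k+t_kw)$ satisfy
$$\varphi_k^{\#}(0)\to\infty,\qquad\varphi_k^{\#}\leq M\ \text{ on }\ \triangle\cap\bigcup_j\varphi_k^{-1}(H_j).$$
Let $g_k\to g$ be given by Lemma \ref{rescale}. Suppose that $g(\zeta_0)\in H_j$ and $g(\C)\not\subset H_j$. Hurwitz's theorem provides points $\zeta_k\to\zeta_0$ with $g_k(\zeta_k)\in H_j$, and therefore
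$$g^{\#}(\zeta_0)=\lim_{k\to\infty}g_k^{\#}(\zeta_k)\leq\lim_{k\to\infty}\rho_kM=0.$$
By Lemma \ref{Picard}, $g$ is constant. This contradicts $g^{\#}(0)=1$.\hfill$\square$

\end{document}
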